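\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}
\newenvironment{pf}{\proof[\proofname]}{\endproof}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\Sig}{\Sigma}
\newcommand{\sig}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
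\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}
\title{Toroidal compactifications as symplectic cuts of Borel--Serre compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the projection from the Borel--Serre compactification of an irreducible locally symmetric variety to the reductive Borel--Serre compactification factors through every toroidal compactification, once the variety is moved by a homeomorphism. The proof describes projective toroidal compactifications by moment polyhedra, in the manner of projective toric varieties.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{MSC2020: Primary 14G35; Secondary 32M15, 53D20, 14A21}
\footnote[0]{Keywords: toroidal compactification, Borel--Serre compactification, moment map, symplectic cut}

\setcounter{section}{-1}
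\section{Introduction}\label{s:intro}

In this paper, we show that a toroidal compactification is a quotient of the Borel--Serre compactification, and that the reductive Borel--Serre compactification is in turn a quotient of it.

Let $G$ be a connected, $\Q$-simple, $\Q$-isotropic algebraic group of adjoint type whose symmetric space $D$ is Hermitian, of complex dimension $n$. Let $\Gamma$ be a neat arithmetic subgroup of $G(\Q)$ contained in the identity component $G(\R)^+$, and put $X=\Gamma\bs D$. For a $\Gamma$-admissible fan $\Sig$, we have two projections
$$
X_\Sig^{\log}=\Gamma\bs D_\Sig^\sharp\longrightarrow X_\Sig,\qquad\qquad
X_{\BS}=\Gamma\bs D_{\BS}\longrightarrow X_{\BS}^{\red}.
$$
On the left are the toroidal compactification $X_\Sig$ of \cite{AMRT} and its Kato--Nakayama space \cite{KN}, which is the real oriented blow-up of the boundary when $\Sig$ is smooth. On the right are the Borel--Serre compactification \cite{BS} and its reductive quotient.

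In general, the identity map of $X$ does not extend to a map from either side to the other. Indeed, by the work of Ji \cite{J} on a conjecture of Harris and Zucker \cite{HZ}, the greatest common quotient of $X_\Sig$ and $X_{\BS}^{\red}$ is only the Baily--Borel compactification. The comparison has therefore been made in homotopy theory. Goresky and Tai \cite{GT} proved that, for $\Sig$ fine enough, the closure of $X$ in $X_\Sig\times X_{\BS}^{\red}$ is homotopy equivalent to $X_\Sig$. This gives a homotopy class of maps $X_\Sig\to X_{\BS}^{\red}$. Kato, Nakayama and Usui \cite{KNU} used the space of ratios to obtain, for every $\Sig$, a diagram
$$
\begin{CD}
X_\Sig @<{\text{weak equivalence}}<< \Gamma\bs D_{\Sig,[:]} @>>> X_{\BS}^{\red},
\end{CD}
$$
and hence maps $H^m(X_{\BS}^{\red},A)\to H^m(X_\Sig,A)$. The relation is taken up again in \cite{FKKN} Section 6, in a study of the \'etale cohomology of the boundary.

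Our first result is that the incompatibility of the two sides is removed by a single homeomorphism of $X$.

\begin{thm}\label{t:main}
For every $\Gamma$-admissible fan $\Sig$, there are a homeomorphism $h$ and a continuous surjection $\beta$ which make the square
$$
\begin{CD}
X_\Sig^{\log} @>{h}>{\cong}> X_{\BS}\\
@VVV @VVV\\
X_\Sig @>{\beta}>> X_{\BS}^{\red}
\end{CD}
$$
commutative. Thus the canonical projection $X_{\BS}\to X_{\BS}^{\red}$ factors as
$$X_{\BS}\twoheadrightarrow X_\Sig\twoheadrightarrow X_{\BS}^{\red}.$$
The homeomorphism of $X$ induced by $h$ is homotopic to the identity, and can be taken to be the identity on any given compact subset. The map $\beta$ induces the maps on cohomology of {\rm\cite{GT}} and {\rm\cite{KNU}}.
\end{thm}

No subdivision is made here, and $\Sig$ need not be smooth or projective.

The theorem comes from a description of $X_\Sig$ in symplectic terms. Let $\omega$ be an invariant K\"ahler form on $D$. For $N\in\fg=\mathrm{Lie}\,G(\R)$, let $\mu_N:D\to\R$ be the $N$-component of the moment map. Let $\cC\subset\fg$ be the support of $\Sig$. If $\Sig$ is projective, it has a piecewise linear polarization function $\phi:\cC\to\R_{\ge0}$ (\ref{polar}). We define the {\it moment polyhedron} by
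$$\Delta=\{z\in D\;|\;\mu_N(z)\ge\phi(N)\text{ for all }N\in\cC\}.$$
It is the intersection of the coadjoint orbit $D\subset\fg^*$ with a $\Gamma$-stable family of half-spaces.

\begin{thm}\label{t:cut}
Let $\Sig$ be projective, and replace $\phi$ by a sufficiently small positive multiple. Then the following hold.

$(1)$ For $z\in\Delta$, the set $\sig(z)=\{N\in\cC\;|\;\mu_N(z)=\phi(N)\}$ is a cone of $\Sig$. There is an explicit homeomorphism $\Psi:\Gamma\bs\Delta\to X_\Sig^{\log}$. It identifies $X_\Sig$ with the space obtained from $\Gamma\bs\Delta$ by collapsing each orbit $\exp(\sig(z)_\R)z$ to a point, where $\sig(z)_\R$ is the linear span of $\sig(z)$.

$(2)$ If $\Sig$ is smooth, $(\Psi^{-1})^*\omega$ extends from $X$ to a K\"ahler form on $X_\Sig$. Its class is $[\omega]-\sum_v\phi(v)[E_v]$, where $v$ runs over the generators of the rays of $\Sig$ modulo $\Gamma$ and $E_v$ is the boundary divisor of $v$.

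$(3)$ $\Gamma\bs\Delta$ is homeomorphic to $X_{\BS}$.
\end{thm}

So $X_\Sig$ is a symplectic cut of $X$, and $X_{\BS}$ is the piece which is kept in the cutting. For example, take the perfect cone compactification of the moduli space of principally polarized abelian varieties with a level structure. Then $\Gamma\bs\Delta$ consists of the abelian varieties all of whose nonzero periods have length at least $\ep$. The compactification is obtained by dividing out the real transvections along the periods of length exactly $\ep$.

Harris and Zucker \cite{HZ} also introduced the excentric quotients $X_\Sig^{\exc}$ of $X_\Sig$ and $X_{\BS}^{\exc}$ of $X_{\BS}$. As Zucker recounts in \cite{Z}, these were at first suspected to be the same compactification of $X$. In general they are not, and he proved that they are homotopy equivalent (\cite{Z} Corollary 3.5.11). We prove that they are homeomorphic for a cofinal class of fans (Corollary \ref{c:exc}).

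Several ideas are borrowed. Symplectic cuts are due to Lerman \cite{Le}, and cuts along a polyhedron to \cite{LMTW}. The formula for $\Psi$ is modeled on Guillemin's potential for toric varieties \cite{Gu} and on the K\"ahler cuts of \cite{BGL}. In those works one torus acts on the whole space, whereas here the tori act only near the cusps and vary with the cusp. For ball quotients, the cusps were closed with K\"ahler metrics by Hummel and Schroeder \cite{HS}. That $X_{\BS}$ can be realized inside $X$ by the geodesic action is known from Saper's tilings \cite{Sa}, which use a different truncation. We treat only Hermitian $D$, and make no claim on the non-classical period domains which are also considered in \cite{KNU}.

Section \ref{s:prelim} fixes notation and studies $\mu$ near the boundary. The three parts of Theorem \ref{t:cut} are proved in Sections \ref{s:poly}, \ref{s:kahler} and \ref{s:BS}. Section \ref{s:general} removes the assumption of projectivity. In Section \ref{s:GT}, we deduce Theorem \ref{t:main} and compare it with the earlier constructions.

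\section{Preliminaries}\label{s:prelim}

In this section, we recall the spaces to be compared and prove two lemmas on the moment map. All groups of real points are understood to be intersected with $G(\R)^+$. The facts in \ref{bc} and \ref{siegel} are in \cite{AMRT} Chapters II and III.

\begin{para}\label{bc}
The letter $F$ denotes a rational boundary component of $D$. We allow $F=D$, and call the others proper. Let $P_F$ be the normalizer of $F$, let $W_F\subset\fg$ be the Lie algebra of its unipotent radical, and let $U_F\supset[W_F,W_F]$ be the center of $W_F$. Let $C_F\subset U_F$ be the associated open self-adjoint homogeneous cone. We have $C_D=U_D=0$.

The cones $C_F$ are pairwise disjoint, and $\cC$ is their union. An element of $C_F$ is said to have {\it type} $F$. We write $F'\le F$ if $F$ lies in the closure of $F'$. In that case $U_{F'}\subset U_F$, and $\ol{C_{F'}}$ is a face of $\ol{C_F}$. The set $C_F^+=\bigcup_{F'\le F}C_{F'}$ is the convex hull of the rational points of $\ol{C_F}$. The {\it rank} of $F$ is the largest $r$ for which there is a chain $D<F_1<\dots<F_r=F$.

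The rational parabolic subgroups of $G$ correspond bijectively to the chains $F_1<\dots<F_r$ of proper components, by $P=\bigcap_j P_{F_j}$. The Lie algebra $\fn_P$ of the unipotent radical of $P$ contains $W_{F_r}$, and $\fn_P/W_{F_r}$ acts faithfully on $U_{F_r}$.
\end{para}

\begin{para}\label{siegel}
The open set $\exp(U_{F,\C})D$ of the compact dual is a product $U_{F,\C}\times B_F$ of complex manifolds, on which $\exp(U_{F,\C})$ acts by translations. There is a $P_F(\R)$-equivariant map to $U_F$ of the form
$$\Phi_F(\zeta,b)=\mathrm{Im}\,\zeta-\nu(b),$$
with $\nu$ real analytic, such that $D=\Phi_F^{-1}(C_F)$. We use the coordinates
$$(x,y,b)=(\mathrm{Re}\,\zeta,\Phi_F,b):D\overset{\cong}\to U_F\times C_F\times B_F .$$
The image of $P_F(\R)$ in $\mathrm{GL}(U_F)$ contains $\Aut(C_F)^+$, and the kernel is transitive on each fiber of $\Phi_F:D\to C_F$.
\end{para}

\begin{para}\label{sharp}
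A {\it $\Gamma$-admissible fan} is a $\Gamma$-stable fan $\Sig$ of rational polyhedral cones with support $\cC$, with finitely many $\Gamma$-orbits, each cone of which lies in some $C_F^+$. The relative interior of $\sig\in\Sig$ lies in a single cone $C_{F(\sig)}$. The {\it generator} of a ray of $\Sig$ is its first nonzero point $v$ with $e^v\in\Gamma$. Let $V$ be the set of all generators. We fix a $\Gamma$-stable lattice $\Lambda\subset\fg_\Q$ containing $V$.

The space $D_\Sig^\sharp$ of nilpotent $i$-orbits consists of the pairs
$$[\sig,z]=(\sig,\exp(i\sig_\R)z)\qquad(\sig\in\Sig,\ z\in D).$$
The {\it type} of $[\sig,z]$ is $F(\sig)$. Let $\sig\subset C_F^+$. The points $[\tau,z]$ with $\tau$ a face of $\sig$ form an open set. For a rational linear form $m$ on $U_F$ which is $\ge0$ on $\sig$, put
$$e_m([\tau,z])=\exp(-2\pi\, m(\Phi_F(z)))\ \text{ if }m|_\tau=0,\qquad e_m([\tau,z])=0\ \text{ otherwise}.$$
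The functions $x$, $b$ and $e_m$ identify this open set with an open set of the product of $U_F\times B_F$ and the nonnegative part of the affine toric variety of $\sig$. The last factor is homeomorphic to the dual cone of $\sig$ (\cite{Fu} Chapter 4). Hence $D_\Sig^\sharp$ is a topological manifold with boundary, whose interior is $D$.

The group $\Gamma$ acts on $D_\Sig^\sharp$ freely and properly, with compact quotient $X_\Sig^{\log}$. The space $X_\Sig$ is the further quotient by the relations $[\sig,z]\sim[\sig,e^uz]$ for $u\in\sig_\R$. See \cite{AMRT} III.5, \cite{KU}, and \cite{KNU5} Section 4.
\end{para}

\begin{para}\label{BS}
We recall $D_{\BS}$ from \cite{BS}. Let $P$ correspond to $F_1<\dots<F_r$, and write $y_j=\Phi_{F_j}(z)$ and $y_0=0$. The geodesic action $z\mapsto z\circ t$ of $A_P=(0,\infty)^r$ on $D$ commutes with $P(\R)$. Its $j$-th factor is the geodesic action for $P_{F_j}$, which is $z\mapsto\exp(i(t_j-1)y_j)z$.

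For $m\ge j$, this factor adds $(t_j-1)y_j$ to $y_m$. For $m\le j$, it multiplies $y_m$ by $t_j$, because at $z$ it agrees with an element of $P(\R)$ which acts on $U_{F_j}$ as the scalar $t_j$. Therefore
$$\Phi_{F_m}(z\circ t)=\sum_{j=1}^m t_jt_{j+1}\cdots t_r\,(y_j-y_{j-1}),\qquad y_j-y_{j-1}\in\ol{C_{F_j}}\smallsetminus\{0\}.\leqno(\ref{BS}.1)$$
For the second assertion, let $t\to0$ in $y_j+(t-1)y_{j-1}\in C_{F_j}$, and note that $y_j$ and $y_{j-1}$ have different types.

The space $D_{\BS}$ is the union of the open corners $D\times^{A_P}(0,\infty]^r$, whose points we again write as $z\circ t$. The point $z\circ t$ lies in the face $e(Q)$, where $Q$ corresponds to the chain $\{F_j\;|\;t_j=\infty\}$. Its {\it type} is the largest member of this chain, or $D$ if the chain is empty. The space $D_{\BS}$ and the closures $\ol{e(P)}=\bigcap_j\ol{e(P_{F_j})}$ are contractible manifolds with corners. The group $\Gamma$ acts freely and properly, with compact quotient $X_{\BS}$. Dividing further each $e(P)$ by $\exp(\fn_P)$ gives $X_{\BS}^{\red}$.
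\end{para}

\begin{para}\label{Umap}
In each of the spaces $D_\Sig^\sharp$ and $D_{\BS}$, the points of type $\le F$ form an open set, and locally only finitely many types occur. Let $Z_F$ be the set of points of type $F$, and let $Z_{\ge F}$ be the closed set of points of type $\ge F$. Let $S_F$ be the open set of points of type $\le F'$ for some $F'\ge F$. Put
$$\Gamma_F=\Gamma\cap P_F,\qquad H_F=\Gamma_F\exp(U_F).$$
The action of $H_F$ on $D$ extends continuously to $S_F$. This action is proper because $\Gamma_F$ is cocompact in $H_F$. It is free because, $\Gamma$ being neat, $H_F$ has no nontrivial compact subgroup.

A $\Gamma$-equivariant continuous map $h:D_\Sig^\sharp\to D_{\BS}$ will be called a {\it $U$-map} if, for each proper $F$ and each $p\in Z_F$,
$$h(p)\in Z_{\ge F}\qquad\text{and}\qquad h(e^up)=e^uh(p)\ \text{ for all }u\in U_F.\leqno(\ref{Umap}.1)$$
It is a {\it strict $U$-map} if, for each proper $F$, this holds for all $p$ in some $\Gamma_F$-stable open neighborhood $\cN_F\subset S_F$ of $Z_{\ge F}$ in the boundary $\partial D_\Sig^\sharp$.

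We often use the fact that a $\Gamma$-equivariant continuous map between locally compact Hausdorff spaces with proper cocompact actions is proper.
\end{para}

\begin{para}
Let $J$ be the complex structure of $D$, and let $g=\omega(\cdot,J\cdot)$. For $N\in\fg$, let $\hat N$ be the vector field of the flow $e^{tN}$. The moment map is the unique family of functions $\mu_N$, linear in $N$, such that
$$d\mu_N=-\omega(\hat N,\cdot),\qquad\mu_{\Ad(\gamma)N}(\gamma z)=\mu_N(z)\quad(\gamma\in G(\R)^+).$$
On the upper half plane with $\omega=y^{-2}dx\wedge dy$ and $\hat N=\partial/\partial x$, it is $\mu_N=1/y$.
\end{para}

\begin{lem}\label{l:iota}
For each proper $F$, there is a diffeomorphism $\iota$ of $C_F$ onto the open dual cone in $U_F^*$ such that $\mu_N(z)=\langle\iota(\Phi_F(z)),N\rangle$ for $N\in U_F$. It has the following properties.

$(1)$ We have $\iota(ty)=t^{-1}\iota(y)$ and $\iota=-d\kappa$, where $\kappa$ is a linear combination of logarithms of polynomials positive on $C_F$, with negative coefficients, and has positive definite Hessian. In particular, $\langle\iota(y)-\iota(y'),y-y'\rangle<0$ if $y\ne y'$.

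$(2)$ For $N,N'\in\ol{C_F}$, we have $g(\hat N,\hat N')\ge0$ and $\langle\iota(y+N'),N\rangle\le\langle\iota(y),N\rangle$. The inequalities are strict if $N\in C_F$ and $N'\ne0$.
\end{lem}

\begin{pf}
By the last sentence of \ref{siegel}, the restriction of $\mu$ to $U_F$ factors through an $\Aut(C_F)^+$-equivariant map $\iota:C_F\to U_F^*$. Choose a point $\mathbf 1\in C_F$, and give $U_F$ the structure of a Euclidean Jordan algebra with unit $\mathbf 1$ and cone $C_F$ (\cite{FK} Chapter III). The form $\iota(\mathbf 1)$ is fixed by the stabilizer of $\mathbf 1$, so it is a combination $\sum c_a\mathrm{tr}_a$ of the traces of the simple factors. By equivariance,
$$\langle\iota(y),N\rangle=\sum c_a\mathrm{tr}_a(y^{-1}N),$$
that is, $\iota=-d\kappa$ with $\kappa=-\sum c_a\log\det_a$. The field $J\hat N'$ moves $y$ with velocity $N'$. Hence
$$g(\hat N,\hat N')=-\langle d\iota_y(N'),N\rangle=\sum c_a\mathrm{tr}_a\bigl((\mathsf P(y^{-1})N')N\bigr),$$
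where $\mathsf P$ is the quadratic representation. A nonzero nilpotent element does not belong to the Lie algebra of a compact subgroup, so this form is positive definite on $U_F$. Thus all $c_a>0$. The rest follows because $\mathsf P(y^{-1})$ is an automorphism of the self-adjoint cone $C_F$.
\end{pf}

\begin{lem}\label{l:limit}
$(1)$ Given $a>0$ and a compact subset of $D$, only finitely many $N\in\Lambda\cap\cC$ satisfy $\mu_N\le a$ at some point of that subset.

$(2)$ Let $q\in D_{\BS}$ have type $F$. If $N\in C_F^+$, then $\mu_N(z)\to0$ as $z\in D$ tends to $q$. There is a $c>0$ such that $\mu_N(z)\ge c$ for all $z\in D$ near $q$ and all $N\in(\Lambda\cap\cC)\smallsetminus C_F^+$.
\end{lem}

\begin{pf}
Let $\|\cdot\|_z$ be the norm on $\fg$ given by the Killing form and the Cartan involution at $z$. The nilpotent $N$ with $\mu_N\ge0$ on $D$ form a closed invariant cone, which contains $\cC$ by Lemma \ref{l:iota}. If $\mu_N(z)=0$ for such an $N$, then $z$ is a critical point of $\mu_N$, so $\hat N$ vanishes at $z$ and $N=0$. By homogeneity, there is a $c'>0$ such that
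$$\mu_N(z)\ge c'\|N\|_z\qquad(N\in\cC,\ z\in D).$$
This gives (1), and also (2) for $q\in D$.

Let $q\in e(P)$, where $P$ corresponds to $F_1<\dots<F_r=F$. The points of $D$ near $q$ are of the form $z=z'\circ t$, with $z'$ in a compact set and all $t_j$ large. By (\ref{BS}.1), $\Phi_F(z)-t_r\Phi_F(z')\in\ol{C_F}$. So $\mu_N(z)\le t_r^{-1}\mu_N(z')\to0$ for $N\in C_F^+$.

Fix $z_0\in D$. We can also write $z=paz_0$, where $p$ lies in a compact subset of $P(\R)$ and $a$ is the lift of $t$ at $z_0$. Then $\|N\|_z=\|\Ad(a^{-1}p^{-1})N\|_{z_0}$. On $\fg/\fn_P$, the map $\Ad(a^{-1})$ does not decrease the quotient norm, $\Ad(p^{-1})$ has bounded distortion, and the image of $\Lambda$ is discrete. Hence $\mu_N(z)$ has a positive lower bound for $N\in(\Lambda\cap\cC)\smallsetminus\fn_P$.

It remains to show that $\cC\cap\fn_P\subset\ol{C_F}$. Let $N\in\cC\cap\fn_P$. For $u\in U_F$, we have $[u,N]\in U_F$ and $\Ad(e^u)N=N+[u,N]$. Thus $\mu_N+\mu_{[u,N]}\ge0$ for all $u$. As the second term is linear in $u$, it is zero, and so $[u,N]=0$. By \ref{bc}, $N\in W_F$. The same argument now applies to $u\in W_F$, and gives $N\in U_F$. Finally, $N$ is $\ge0$ on the dual cone $\iota(C_F)$, so $N\in\ol{C_F}$.
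\end{pf}

\section{The moment polyhedron}\label{s:poly}

In this section, we identify $\Delta$ with the space of nilpotent $i$-orbits.

\begin{para}\label{polar}
A {\it polarization} of $\Sig$ is a $\Gamma$-invariant function $\phi$ on $\cC$, positive outside $0$ and linear on each cone of $\Sig$, with the following property. For $N_1,\dots,N_k$ in one $C_F^+$, we have $\phi(\sum N_j)\ge\sum\phi(N_j)$, with equality only if the $N_j$ lie in one cone of $\Sig$. The fan is {\it projective} if it has a polarization (\cite{AMRT} IV.2, \cite{FC} IV.2). We fix one until the end of Section \ref{s:BS}.

Put $\lambda_v=\mu_v/\phi(v)$ for $v\in V$. We say that $v$ is {\it short at $z$} if $\lambda_v(z)<3$. The function $\phi$ is bounded on $V$. By Lemma \ref{l:limit} (2) and the compactness of $X_{\BS}$, the following hold once $\phi$ is replaced by a small multiple, and we assume them.

(i) For each $z\in D$, the vectors short at $z$ lie in one $C_F^+$.

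(ii) No vector is short at any point over a prescribed nonempty compact subset of $X$.

We have $\Delta=\{z\;|\;\lambda_v(z)\ge1\text{ for all }v\in V\}$. These inequalities are locally finite by Lemma \ref{l:limit} (1). Let $\Delta^\circ$ be the open set where all of them are strict, and let $\partial\Delta=\Delta\smallsetminus\Delta^\circ$. By Lemma \ref{l:limit} (2), $\Delta$ is closed in $D_{\BS}$, so $\Gamma\bs\Delta$ is compact.
\end{para}

\begin{para}\label{face}
Let $z\in\Delta$, and let $v_1,\dots,v_k$ be the generators with $\lambda_v(z)=1$. By (i), their sum $N$ belongs to $\cC$, and
$$\phi(N)\le\mu_N(z)=\sum\phi(v_j).$$
Hence the $v_j$ lie in one cone of $\Sig$, and therefore in the cone $\sig$ which has $N$ in its relative interior. The linear function $N'\mapsto\mu_{N'}(z)-\phi(N')$ on $\sig$ is nonnegative and vanishes at $N$, so it is zero. Thus the $v_j$ are exactly the generators of $\sig$, and $\sig$ is the set $\sig(z)$ of Theorem \ref{t:cut}.

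Fix a smooth non-increasing function $f:(0,\infty)\to[0,\infty)$ with $f(t)=-\frac1{4\pi}\log t$ for $t$ near $0$ and $f(t)=0$ for $t\ge1$. For $z\in\Delta$, define
$$Y(z)=\sum_{v\in V,\ v\notin\sig(z)}f(\lambda_v(z)-1)\,v,\qquad\Psi(z)=[\sig(z),\,e^{iY(z)}z].$$
Only short vectors contribute to the sum. So $Y(z)$ lies in some $C_F^+$, and $e^{iY(z)}z\in D$.
\end{para}

\begin{thm}\label{t:Psi}
The map $\Psi:\Delta\to D_\Sig^\sharp$ is a $\Gamma$-equivariant homeomorphism. If $z\in\Delta$ and $u\in U_{F(\sig(z))}$, then $e^uz\in\Delta$ and $\Psi(e^uz)=e^u\Psi(z)$.
\end{thm}

By \ref{sharp}, this implies Theorem \ref{t:cut} (1). The $\Gamma$-equivariance is clear. The last assertion is contained in the next lemma, and the rest is proved in \ref{cont}--\ref{surj}.

\begin{lem}\label{l:inv}
For $\sig\in\Sig$, let $O_\sig\subset D$ be the open set where all generators of $\sig$ are short. Let $z\in O_\sig$ and $u\in U_{F(\sig)}$. Then $u$ commutes with every vector short at $z$. The points $z$ and $e^uz$ have the same short vectors $v$, with the same values of $\lambda_v$. In particular, if $z\in\Delta$, then $e^uz\in\Delta$ and $\Psi(e^uz)=e^u\Psi(z)$.
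\end{lem}

\begin{pf}
The vectors short at $z$ lie in some $C_{F}^+$, which contains $\sig$. Hence $F(\sig)\le F$, and $u$ lies in the abelian Lie algebra $U_{F}$. So $\lambda_v(e^uz)=\lambda_v(z)$ for all $v$ short at $z$. In particular $e^uz\in O_\sig$, and we can exchange the roles of the two points.
\end{pf}

\begin{para}\label{cont}
We prove that $\Psi$ is continuous at $z_0\in\Delta$. Let $\sig=\sig(z_0)$, and let $V_0\subset C_F^+$ be the finite set of vectors short at $z_0$. For $z$ near $z_0$, the cone $\sig(z)$ is a face of $\sig$, and only elements of $V_0$ contribute to $Y(z)$. In the chart of \ref{sharp}, $\Psi$ does not change $x$ and $b$, and
$$e_m(\Psi(z))=\exp(-2\pi\,m(\Phi_F(z)))\prod_{v\in V_0}\bigl(e^{-2\pi f(\lambda_v(z)-1)}\bigr)^{m(v)}.$$
Here $e^{-2\pi f(t)}$, which is $\sqrt t$ for small $t$, is given the value $0$ at $t=0$, and $0^0=1$. If $v\in\sig$, then $m(v)\ge0$. If $v\notin\sig$, then $\lambda_v>1$ near $z_0$. So every factor is continuous.
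\end{para}

\begin{para}\label{inj}
We prove that $\Psi$ is injective. Assume $\Psi(z)=\Psi(z')$, and put $\sig=\sig(z)=\sig(z')$. There are $s,s'\in\sig$ such that
$$e^{i(Y(z)+s)}z=e^{i(Y(z')+s')}z'.$$
By Lemma \ref{l:iota} (2), a vector which is short at $z$ or at $z'$ is short at this common point of $D$. So all these vectors lie in one $C_F^+$. In particular, $z$ and $z'$ lie in one orbit of $\exp(iU_F)$.

Let $y=\Phi_F(z)$ and $y'=\Phi_F(z')$. Then $y-y'+Y(z)-Y(z')\in\sig_\R$. The form $\iota(y)-\iota(y')$ vanishes on $\sig_\R$, since both terms agree with $\phi$ on $\sig$. Therefore
$$0=\langle\iota(y)-\iota(y'),y-y'\rangle+\sum_{v\notin\sig}\phi(v)\bigl(\lambda_v(z)-\lambda_v(z')\bigr)\bigl(f(\lambda_v(z)-1)-f(\lambda_v(z')-1)\bigr).$$
Each term of the sum is $\le0$, because $f$ is non-increasing. Lemma \ref{l:iota} (1) gives $y=y'$, and hence $z=z'$.
\end{para}

\begin{para}\label{surj}
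The map $\Psi$ is proper, so it is a homeomorphism onto a closed subset. The set $\Psi(\Delta)\cap D=\Psi(\Delta^\circ)$ is thus closed in $D$. It is open by invariance of domain, and nonempty by \ref{polar} (ii). So it is $D$. As $D$ is dense in $D_\Sig^\sharp$, the map $\Psi$ is surjective. This completes the proof of Theorem \ref{t:Psi}.
\end{para}

\section{The K\"ahler form}\label{s:kahler}

In this section, $\Sig$ is assumed to be smooth, and we prove Theorem \ref{t:cut} (2). The later sections do not depend on it. We write $d^cu=-du\circ J$, so that $dd^c\log|q|=2\pi\delta_0$ on $\C$.

\begin{para}\label{form}
In the coordinates of \ref{siegel}, put $\xi=\iota(y)$ and $\theta=-d^c\Phi_F=dx+d^c\nu$. The components of $\theta+i\,dy$ are $(1,0)$-forms, and $d^c(\kappa\circ\Phi_F)=\langle\xi,\theta\rangle$. For $u\in U_F$, the contractions of $\omega$ and of $d\langle\xi,\theta\rangle$ with $\hat u$ are both $-d\mu_u$. The difference $\omega_0$ of these two closed $(1,1)$-forms is therefore killed by $\hat u$ and by $J\hat u$, so it comes from $B_F$. In a basis of $U_F$, we get
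$$\omega=d\langle\xi,\theta\rangle+\omega_0=\sum_a d\xi_a\wedge\theta_a+\omega_\xi,\qquad\omega_\xi:=\omega_0+\langle\xi,dd^c\nu\rangle.\leqno(\ref{form}.1)$$
Here $\omega_\xi$ is a $(1,1)$-form on $B_F$ depending on the parameter $\xi\in\iota(C_F)$. It is positive, because it is the restriction of $\omega$ to the complex subspace $\theta=dy=0$.
\end{para}

\begin{para}\label{interior}
Near a point of $\Delta^\circ$, choose $F$ as in \ref{cont}. Then $Y$ is a function of $\xi$, and $\Psi$ sends the point with coordinates $(x,\xi,b)$ to the point with coordinates $(x,y',b)$, where
$$y'=\iota^{-1}(\xi)+Y(\xi).$$
The matrix $\partial y'/\partial\xi$ is the sum of $d(\iota^{-1})$ and the matrices $\phi(v)^{-1}f'(\lambda_v-1)\,v\otimes v$. It is symmetric and negative definite. Hence $\Psi:\Delta^\circ\to D$ is a diffeomorphism, and
$$\omega_\phi:=(\Psi^{-1})^*\omega=\sum_{a,a'}Q_{aa'}\,\theta_a\wedge dy'_{a'}+\omega_\xi,\qquad Q=-\partial\xi/\partial y'.$$
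As $Q$ is symmetric and positive definite, $\omega_\phi$ is a K\"ahler form on $X$.
\end{para}

\begin{para}\label{boundary}
Let $z_0\in\partial\Delta$, and again choose $F$ as in \ref{cont}. Take a basis $v_1,\dots,v_d$ of the lattice $\{u\in U_F\;|\;e^u\in\Gamma\}$ whose first $p$ members generate $\sig=\sig(z_0)$. At the image of $\Psi(z_0)$, the manifold $X_\Sig$ has the holomorphic coordinates $q_a=e^{2\pi i\zeta_a}$ ($a\le p$), $\zeta_a$ ($a>p$) and $b$. On the collapsed space, we use the coordinates
$$w_a=\sqrt{\lambda_{v_a}-1}\;e^{2\pi ix_a}\ \ (a\le p),\qquad x_a,\ \xi_a\ \ (a>p),\qquad b.$$
The map $\gamma(\xi)=\iota^{-1}(\xi)+\sum_{v\notin\sig}f(\lambda_v-1)v$ is smooth near $z_0$, with negative definite derivative. By Lemma \ref{l:inv}, near the whole orbit $\exp(\sig_\R)z_0$ the map $\Psi$ is given by
$$q_a=w_a\,e^{-2\pi(\gamma_a(\xi)+\nu_a(b))}\ \ (a\le p),\qquad\zeta_a=x_a+i(\gamma_a(\xi)+\nu_a(b))\ \ (a>p).$$
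Since $\xi_a=\phi(v_a)(1+|w_a|^2)$ for $a\le p$, this map is smooth. Its derivative at $w=0$ is invertible, because $(\partial\gamma_a/\partial\xi_{a'})_{a,a'>p}$ is definite. For $a\le p$, we have
$$d\xi_a\wedge\theta_a=\phi(v_a)\Bigl(\frac i{2\pi}\,dw_a\wedge d\bar w_a+d|w_a|^2\wedge d^c\nu_a\Bigr).$$
So (\ref{form}.1) is smooth and nondegenerate at $w=0$. Thus $\omega_\phi$ extends to a symplectic form on $X_\Sig$. By continuity it is a semi-positive $(1,1)$-form, and hence it is a K\"ahler form.
\end{para}

\begin{para}
It remains to compute the class. Let $\chi(t)=\int_t^\infty f$, which is bounded. Define a function $\psi$ on $X$ by
$$\psi(\Psi(z))=\int_0^1\mu_Y(e^{itY}z)\,dt-\mu_Y(z)-\sum_v\phi(v)\chi(\lambda_v(z)-1),\qquad Y=Y(z).$$
In the notation of \ref{interior}, the integral is $\kappa(y)-\kappa(y')$. Therefore
$$d(\kappa(y')+\psi)=-\langle\xi,dy\rangle-d\langle\xi,Y\rangle+\langle d\xi,Y\rangle=-\langle\xi,dy'\rangle .$$
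So $d^c(\kappa(y')+\psi)=\langle\xi,\theta\rangle$ on the target, and (\ref{form}.1) gives $\omega_\phi=\omega+dd^c\psi$ on $X$.

In the chart of \ref{boundary}, write $\psi=\frac1{2\pi}\sum_{a\le p}\phi(v_a)\log|q_a|-\psi_0$. The first term differs from $-\mu_Y(z)$ by a bounded function. Also $0\le\kappa(y)-\kappa(y+Y)=O(\log(2+|Y|))$. Hence $\psi_0$ is bounded above and is $O(\log\sum|\log|q_a||)$. On $X$, we have $\omega_\phi+dd^c\psi_0=\omega>0$. So the sum of $\psi_0$ and a local potential of $\omega_\phi$ extends to a plurisubharmonic function with zero Lelong numbers, and its $dd^c$ has no mass on the boundary divisor. As currents on $X_\Sig$, with $\omega$ extended by zero, we obtain
$$dd^c\psi=\omega_\phi-\omega+\sum_v\phi(v)E_v.$$
In particular, this extension of $\omega$ is closed, and $[\omega]$ denotes its class. This proves Theorem \ref{t:cut} (2).
\end{para}

\begin{rem}
If $\omega$ is the Chern form of the canonical bundle, then $[\omega]=c_1(K_{X_\Sig}+\sum E_v)$ by \cite{M}. We get
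$$\Bigl(K_{X_\Sig}+\sum_v(1-\phi(v))E_v\Bigr)^n=\int_{\Gamma\bs\Delta}\omega^n,$$
the analogue of the formula for the degree of a toric variety as the volume of its polytope.
\end{rem}

\section{Relation to the Borel--Serre space}\label{s:BS}

In this section, we prove the following theorem, which contains Theorem \ref{t:cut} (3). We say that $\Sig$ is {\it ordered} if, in each cone, the types of the generators are pairwise comparable. A barycentric subdivision is always ordered.

\begin{thm}\label{t:proj}
Let $\Sig$ be projective.

$(1)$ There is a homeomorphism $D_\Sig^\sharp\to D_{\BS}$ which is a strict $U$-map.

$(2)$ If $\Sig$ is ordered, there is a homeomorphism $D_\Sig^\sharp\to D_{\BS}$ which is a $U$-map and preserves types.

Both can be taken to be the identity over a given compact subset of $X$.
\end{thm}

The plan is to send the faces of $\Delta$ to infinity by the geodesic action. This requires that faces which meet have comparable types. So we first shave the corners of $\Delta$.

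\begin{para}
For $\sig\ne0$ in $\Sig$, let $N_\sig$ be the average of $v/\phi(v)$ over the generators $v$ of $\sig$, and put $\lambda_\sig=\mu_{N_\sig}$. The type of $N_\sig$ is $F(\sig)$, and $\phi(N_\sig)=1$. Let $\ell$ be the largest number of generators of a cone. On $\Delta$, we have $0\le\lambda_v-1\le\ell(\lambda_\sig-1)$ for each generator $v$ of $\sig$.
\end{para}

\begin{lem}\label{l:join}
There are $a_0,c_0>0$ with the following property. If $z\in\Delta$ and $\lambda_\sig(z),\lambda_\tau(z)\le1+a$ with $a\le a_0$, then there is a smallest cone $\sig\vee\tau\in\Sig$ containing $\sig$ and $\tau$, and $\lambda_{\sig\vee\tau}(z)\le1+c_0a$.
\end{lem}

\begin{pf}
By \ref{face} and the compactness of $\Gamma\bs\Delta$, for small $a_0$ the generators $v$ with $\lambda_v(z)\le1+\ell a_0$ lie in one cone. So $\sig\vee\tau$ exists, and $N_\sig+N_\tau$ is in its relative interior. Hence $\frac{c_0}2(N_\sig+N_\tau)-N_{\sig\vee\tau}\in\sig\vee\tau$ for large $c_0$. One $c_0$ serves for all pairs, as they are finite in number modulo $\Gamma$. Now apply the nonnegative linear function $N\mapsto\mu_N(z)-\phi(N)$ on $\sig\vee\tau$.
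\end{pf}

\begin{para}\label{flow}
Let $\rho\ge0$ be a smooth function which is $1$ on $(-\infty,3/2]$ and $0$ on $[2,\infty)$. Consider the $\Gamma$-invariant vector field
$$\Xi=-\sum_{v\in V}\rho(\lambda_v)\,J\hat v$$
on $D$, and let $\fl_s$ be its flow. We have $\Xi\mu_w=\sum_v\rho(\lambda_v)g(\hat v,\hat w)$. If $w$ is short, all the terms are $\ge0$ by Lemma \ref{l:iota} (2). If $\lambda_w\le3/2$, the term $v=w$ is positive. By compactness, there are $c_1,c_2>0$ such that
$$c_1\le\Xi\lambda_\sig\le c_2\quad\text{at each point of $\Delta$ where }\lambda_\sig\le1+\tfrac1{2\ell}.\leqno(\ref{flow}.1)$$
In particular, $\fl_s$ maps $\Delta$ into $\Delta^\circ$ for all $s>0$, and $(z,s)\mapsto\fl_s(z)$ is a collar $\partial\Delta\times[0,1]\to\Delta$. By Lemma \ref{l:inv}, $\Xi$ is invariant under $\exp(U_{F(\sig)})$ on $O_\sig$.
\end{para}

\begin{para}\label{shave}
Put $c_3=1+c_2/c_1$. Choose $\eta>0$ with
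$$\eta<c_1,\qquad c_3\eta<\min(a_0,\tfrac1{2\ell}),\qquad c_0c_3\eta<1.$$
The cones of $\Sig$ have dimension at most $n$. Put $\eta_d=\eta^{n+1-d}$ for $1\le d\le n$, and
$$\Delta'=\{z\in D\;|\;\lambda_\sig(z)\ge1+\eta_{\dim\sig}\text{ for all }\sig\ne0\}\subset\Delta.$$
We say that $\sig$ is {\it active} at $z\in\Delta'$ if equality holds. Let $\Delta'^\circ$ be the set where no cone is active.

By (\ref{flow}.1), the trajectory $\fl_s(z)$ of $z\in\partial\Delta$ enters $\Delta'$ at a time $s(z)$ with $0<s(z)\le\eta/c_1<1$, and lies in $\Delta'^\circ$ from then on. The function $s(z)$ is continuous, since the inequalities are locally finite and are crossed transversally. Again by (\ref{flow}.1), each point of $\Delta\smallsetminus\Delta'^\circ$ flows backward to $\partial\Delta$ in time at most $\eta/c_1$. So the formula
$$R(\fl_s(z))=\fl_{s+(1-s)s(z)}(z)\qquad(z\in\partial\Delta,\ 0\le s\le1),$$
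with $R$ the identity outside the collar, defines a $\Gamma$-equivariant homeomorphism $R:\Delta\to\Delta'$ with $R(\Delta^\circ)=\Delta'^\circ$. By Theorem \ref{t:Psi}, $\Delta'^\circ$ is connected and dense in $\Delta'$.
\end{para}

\begin{lem}\label{l:shave}
$(1)$ The cones active at a point of $\Delta'$ are totally ordered by inclusion.

$(2)$ Let $z\in\partial\Delta$ and $\lambda_\sig(z)<1+\eta_1$. Then every cone active at $R(z)$ contains $\sig$. Moreover $R(z)\in O_\sig$, and $R(e^uz)=e^uR(z)$ for $u\in U_{F(\sig)}$.
\end{lem}

\begin{pf}
Let $\tau$ be active at $z'\in\Delta'$, and let $d=\dim\tau$. We claim that $\lambda_\sig(z')\le1+c_3\eta_d$ implies $\sig\subset\tau$. Otherwise, the cone $\sig\vee\tau$ of Lemma \ref{l:join} has dimension greater than $d$, and
$$\lambda_{\sig\vee\tau}(z')\le1+c_0c_3\eta_d<1+\eta_{d+1}.$$
This contradicts $z'\in\Delta'$. The claim gives (1).

For (2), take $z'=R(z)$. Applying (\ref{flow}.1) to $\tau$, we get $s(z)\le\eta_d/c_1$. Applying it to $\sig$, we see that $\lambda_\sig\le1+\eta_1+c_2\eta_d/c_1\le1+c_3\eta_d$ on the trajectory from $z$ to $z'$. So $\sig\subset\tau$, and this part of the trajectory lies in $O_\sig$. By Lemma \ref{l:inv}, the group $\exp(U_{F(\sig)})$ preserves $\Xi$, $\Delta$ and $\Delta'$ there, which gives the last assertion.
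\end{pf}

\begin{para}\label{Theta}
For Theorem \ref{t:proj} (1), let $\cB=\{N_\sig/(1+\eta_{\dim\sig})\;|\;\sig\ne0\}$. For Theorem \ref{t:proj} (2), we do not shave: let $\cB=\{v/\phi(v)\;|\;v\in V\}$, $\Delta'=\Delta$, and let $R$ be the identity. In both cases $\Delta'$ is defined by the locally finite inequalities $\mu_N\ge1$ ($N\in\cB$). At each point of $\Delta'$, the $N$ for which equality holds have pairwise comparable types.

By compactness, there is a $\delta\in(0,1/2)$ such that, for each $z\in\Delta'$, the $N\in\cB$ with $\mu_N(z)<1+2\delta$ have pairwise comparable types and are positive combinations of vectors short at $z$. For proper $F$, put
$$m_F(z)=\min\bigl(\{2\}\cup\{\mu_N(z)\;|\;N\in\cB\cap C_F\}\bigr).$$
Fix a continuous non-increasing function $\vartheta:[1,2]\to[1,\infty]$ which is $\infty$ exactly at $1$ and is $1$ on $[1+\delta,2]$. Define
$$\Theta:\Delta'\to D_{\BS},\qquad\Theta(z)=z\circ\bigl(\vartheta(m_{F_1}(z)),\dots,\vartheta(m_{F_r}(z))\bigr),$$
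where $F_1<\dots<F_r$ is any chain containing all $F$ with $m_F(z)<1+\delta$. The result does not depend on the chain. Near $z_0$, we can use the fixed chain $\{F\;|\;m_F(z_0)<1+2\delta\}$. So $\Theta$ is continuous. It is $\Gamma$-equivariant, and $\Theta(z)$ lies in the face given by the chain $\{F\;|\;m_F(z)=1\}$.
\end{para}

\begin{lem}\label{l:Theta}
The map $\Theta$ is a homeomorphism.
\end{lem}

\begin{pf}
We first show that $\Theta$ is locally injective, by a sign argument of the kind used in \cite{GN}. Assume that $\Theta(z)=\Theta(z')$, both being computed with the same chain. Then $z'=z\circ s$ for some $s\in(0,\infty)^r$, and
$$\vartheta(m_{F_j}(z))=s_j\,\vartheta(m_{F_j}(z'))\qquad(1\le j\le r).$$
Suppose that $z\ne z'$. Put $u_j=s_j\cdots s_r$ and $u_{r+1}=1$. After exchanging $z$ and $z'$ if necessary, the first $u_j$ different from $1$ is greater than $1$. Let $k$ be the first index with $u_k>1\ge u_{k+1}$. Then $s_k>1$ and $u_1,\dots,u_k\ge1$. By (\ref{BS}.1),
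$$\Phi_{F_k}(z')-\Phi_{F_k}(z)\in\ol{C_{F_k}}\smallsetminus\{0\}.$$
By Lemma \ref{l:iota} (2), $1\le\mu_N(z')<\mu_N(z)$ for all $N\in\cB\cap C_{F_k}$. Hence $\vartheta(m_{F_k}(z))$ is finite and is at most $\vartheta(m_{F_k}(z'))$. This contradicts $s_k>1$.

Now $\Theta$ is proper, and $\Theta^{-1}(D)=\Delta'^\circ$. By invariance of domain, $\Delta'^\circ\to D$ is a proper local homeomorphism, hence a covering. It is a homeomorphism, since $\Delta'^\circ$ is connected and $D$ is simply connected. As $D$ is dense, $\Theta$ is surjective.

The fiber over $q\in D_{\BS}$ is compact and discrete, hence finite. Choose disjoint open neighborhoods of its points. By properness, their union contains $\Theta^{-1}(O)$ for some neighborhood $O$ of $q$ with $O\cap D$ connected. The connected set $\Theta^{-1}(O\cap D)$ meets each of them, because $\Delta'^\circ$ is dense. So the fiber is a single point.
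\end{pf}

\begin{para}
We prove Theorem \ref{t:proj}. Put $h=\Theta\circ R\circ\Psi^{-1}$. This is a $\Gamma$-equivariant homeomorphism, and it fixes every point at which no vector is short.

Let $z\in\Delta'\cap O_\sig$ and $u\in U_{F(\sig)}$. By Lemma \ref{l:inv} and the choice of $\delta$, the numbers $\vartheta(m_{F'})$ are the same at $z$ and at $e^uz$ for all $F'$. If $m_{F'}(z)<1+\delta$, then $F'$ and $F(\sig)$ have a common upper bound by \ref{polar} (i), so $e^u\in P_{F'}(\R)$. Hence $e^u$ commutes with the geodesic actions which occur, and $\Theta(e^uz)=e^u\Theta(z)$.

In case (1), let $\cN_F$ be the image under $\Psi$ of the set of $z\in\partial\Delta$ such that $\lambda_\sig(z)<1+\eta_1$ for some $\sig$ with $F(\sig)\ge F$. It is a $\Gamma_F$-stable open neighborhood of $Z_{\ge F}$ in $\partial D_\Sig^\sharp$, and it lies in $S_F$. For such a $z$, some cone containing $\sig$ is active at $R(z)$ by Lemma \ref{l:shave} (2). So $\Theta(R(z))$ has type $\ge F$. The equivariance in (\ref{Umap}.1) has been proved for each of $\Psi$, $R$ and $\Theta$. Thus $h$ is a strict $U$-map.

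In case (2), the types of $\Psi(z)$ and of $\Theta(z)$ are both equal to the largest type of a generator of $\sig(z)$. The equivariance follows by taking $\sig=\sig(z)$ above.
\end{para}

\section{Non-projective version}\label{s:general}

In this section, $\Sig$ is an arbitrary $\Gamma$-admissible fan.

\begin{thm}\label{t:all}
There is a homeomorphism $h:D_\Sig^\sharp\to D_{\BS}$ which is a $U$-map, and which is the identity over a given compact subset of $X$.
\end{thm}

\begin{para}\label{top}
We use two theorems on topological manifolds. A nonempty compact subset of a manifold is {\it cell-like} if it can be contracted to a point in each of its neighborhoods. This property does not depend on the embedding (\cite{La}). A map is cell-like if it is proper and all its fibers are cell-like.

(a) Let $\varphi:M_1\to M_2$ be a cell-like map of manifolds without boundary of the same dimension. For each neighborhood of the diagonal in $M_2\times M_2$, there is a homeomorphism $k:M_1\to M_2$ such that $(\varphi,k)$ takes values in that neighborhood. This is due to Siebenmann \cite{Si} in dimension $\ge5$ and to Quinn \cite{Q} in dimension $4$. In dimension $3$ it follows from \cite{Ar}, \cite{Si} and the Poincar\'e conjecture proved by Perelman (see \cite{MT}). In lower dimensions it is classical.

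(b) The group of homeomorphisms of a compact manifold is locally contractible (\v Cernavski\u\i; Edwards and Kirby \cite{EK}).
\end{para}

\begin{para}\label{refine}
Choose a projective $\Gamma$-admissible refinement $\Sig'$ of $\Sig$. One is obtained from any projective fan by $\Gamma$-invariant star subdivisions (cf.\ \cite{FC} IV.2, \cite{P} Chapter 9). Put $M=D_\Sig^\sharp$ and $M'=D_{\Sig'}^\sharp$, and fix a $\Gamma$-invariant metric $d$ on $M$. We mark the sets of \ref{Umap} for $M'$ with a prime.

The natural map $\varpi:M'\to M$ is proper, preserves types, and is the identity on $D$. It is $H_F$-equivariant on $S'_F$. If $O\subset M$ is an open half-ball, then $\varpi^{-1}(O)$ is a manifold with boundary with the same interior as $O$, so it is contractible. Hence the fibers of $\varpi$ are cell-like, and $\varpi:\partial M'\to\partial M$ is a cell-like map.
\end{para}

\begin{lem}\label{l:approx}
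For each $\ep>0$, there is a $\Gamma$-equivariant homeomorphism $k:\partial M'\to\partial M$ with $d(k,\varpi)<\ep$ such that, for each proper $F$, the map $k^{-1}$ sends $Z_F$ into $S'_F$ and is $H_F$-equivariant on $Z_F$.
\end{lem}

\begin{pf}
We first choose tubes. Let $A_F$ be the closed set of points of $\partial M$ whose type is not $\le F$, and put
$$T_F=\{p\in\partial M\smallsetminus A_F\;|\;d(e^up,Z_F)<d(e^up,A_F)\text{ for all }u\in U_F\}.$$
This set is $H_F$-stable and contains $Z_F$. It is open because $H_F/\Gamma_F$ is compact. We have $\gamma T_F=T_{\gamma F}$ for $\gamma\in\Gamma$. If $F$ and $F'$ are not comparable, then $Z_F\subset A_{F'}$ and $Z_{F'}\subset A_F$, so $T_F\cap T_{F'}=\emptyset$.

We modify $\varphi=\varpi|_{\partial M'}$ over the tubes, by descending induction on the rank $j$. Assume that $\varphi:\partial M'\to\partial M$ is $\Gamma$-equivariant and cell-like, and that for each proper $F$ of rank $\le j$:

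\smallskip
$(*)_F$\quad $\varphi^{-1}(T_F)$ is an $H_F$-stable subset of $S'_F$, on which $\varphi$ is $H_F$-equivariant.
\smallskip

Let $F$ have rank $j$. By \ref{sharp} and \ref{Umap}, $T_F$ and $\varphi^{-1}(T_F)$ are principal $H_F$-bundles over manifolds without boundary of the same dimension. (In the charts of \ref{sharp}, $\exp(U_F)$ only translates the coordinate $x$.) The map $\bar\varphi$ of the bases is proper and has the same fibers as $\varphi$, so it is cell-like.

For $(a,a')$ in a neighborhood of the diagonal of $(H_F\bs T_F)^2$, choose an $H_F$-isomorphism $I(a,a')$ from the fiber over $a$ to the fiber over $a'$, continuous in $(a,a')$, with $I(a,a)$ the identity. This is possible because a section of a bundle with manifold fibers extends from a closed set to a neighborhood. Let $\bar k$ be a homeomorphism close to $\bar\varphi$, given by \ref{top} (a). Denoting by $\bar p$ the class of $p$, the map
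$$p\mapsto I(\bar\varphi(\bar p),\bar k(\bar p))\,\varphi(p)$$
is an $H_F$-equivariant homeomorphism $\varphi^{-1}(T_F)\to T_F$. Since $H_F/\Gamma_F$ is compact, we can make the distance from its value at $p$ to $\varphi(p)$ less than both $\ep/n$ and $d(\varphi(p),\partial M\smallsetminus T_F)$.

Do this for one $F$ in each $\Gamma$-orbit of rank $j$, transport by $\Gamma$, and keep $\varphi$ unchanged elsewhere. The tubes of rank $j$ are disjoint, and the new map is continuous by the last bound. Its fibers over these tubes are points, and its other fibers are unchanged. So it is cell-like. Let $F'$ have rank less than $j$. A tube $T_F$ of rank $j$ meets $T_{F'}$ only if $F'<F$, and then $U_{F'}\subset U_F$ and $S'_F\subset S'_{F'}$. Hence $(*)_{F'}$ holds for the new map.

After at most $n$ steps, we obtain a proper map $k$ all of whose fibers are points. It is a homeomorphism, and $d(k,\varpi)<\ep$. The set $Z_F$ does not meet the tubes of smaller rank, so $k^{-1}|_{Z_F}$ is not changed after the step for $F$.
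\end{pf}

\begin{para}
We prove Theorem \ref{t:all}. Let $h':M'\to D_{\BS}$ be the strict $U$-map of Theorem \ref{t:proj} (1), with its neighborhoods $\cN_F$. The closed set $\varpi(\partial M'\smallsetminus\cN_F)$ is $\Gamma_F$-stable and does not meet $\ol{Z_F}\subset Z_{\ge F}$. The family $(\ol{Z_F})_F$ is locally finite, so $\Gamma_F\bs\ol{Z_F}$ is compact. As the $F$ are finite in number modulo $\Gamma$, there is an $\ep>0$ such that, for all proper $F$ and $p\in\partial M'$,
$$d(\varpi(p),Z_F)<\ep\ \Longrightarrow\ p\in\cN_F.$$

By Lemma \ref{l:approx}, choose a sequence of homeomorphisms which converges rapidly to $\varpi|_{\partial M'}$, and whose first member $k_0$ is within $\ep$ of it. Apply \ref{top} (b) to $\Gamma\bs\partial M$, and lift the isotopies to $\partial M$. Consecutive members are then joined by $\Gamma$-equivariant isotopies whose sizes tend to $0$. This gives a path of $\Gamma$-equivariant homeomorphisms $k_t:\partial M'\to\partial M$ ($0\le t<1$) which converges uniformly to $\varpi$ as $t\to1$.

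Take a $\Gamma$-invariant collar $\partial M'\times[0,1]\subset M'$, with the boundary at $t=1$, which avoids the given compact set. Define $K:M'\to M$ to be $\varpi$ outside the collar, and put
$$K(p,t)=\varpi(k_t^{-1}k_0(p),t)\quad(t<1),\qquad K(p,1)=k_0(p).$$
As $t\to1$, the point $\varpi(p',t)$ becomes uniformly close to $\varpi(p',1)$, and hence to $k_t(p')$. Taking $p'=k_t^{-1}k_0(p)$, we see that $K$ is continuous. It is bijective and proper, so it is a homeomorphism.

Put $h=h'\circ K^{-1}$. On $Z_F$, the map $K^{-1}=k_0^{-1}$ commutes with $\exp(U_F)$ and takes values in $\cN_F$. So $h$ is a $U$-map.
\end{para}

\section{On the works of Goresky--Tai and Zucker}\label{s:GT}

\begin{para}\label{beta}
Let $h$ be as in Theorem \ref{t:all}. If $h([\sig,z])\in e(P)$, then $\sig_\R\subset U_{F(\sig)}\subset\fn_P$. By (\ref{Umap}.1), the composition of $h$ with $D_{\BS}\to X_{\BS}^{\red}$ is constant on the fibers of $D_\Sig^\sharp\to X_\Sig$. So it induces a continuous surjection $\beta:X_\Sig\to X_{\BS}^{\red}$. The map induced on $X$ is homotopic to the identity, since it lifts to a $\Gamma$-equivariant map of the contractible space $D$.

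This proves Theorem \ref{t:main}, except for its last sentence. That will follow from the next proposition. Let $L$ be the closure of the diagonal $D$ in $D_\Sig^\sharp\times D_{\BS}$, with projections $p_1$ and $p_2$. Put $L_F=p_1^{-1}(Z_{\ge F})$.
\end{para}

\begin{prop}\label{p:homotopy}
The maps $h\circ p_1$ and $p_2$ are homotopic through $\Gamma$-equivariant maps $L\to D_{\BS}$ which, for every $F$, send $L_F$ into $Z_{\ge F}$ and are $H_F$-equivariant on $L_F$.
\end{prop}

\begin{pf}
Let $z_j\in D$ converge to $([\sig,z],q)\in L$, and put $F=F(\sig)$. By \ref{sharp}, $\Phi_F(z_j)$ is the sum of a bounded sequence and a sequence which, for each $s\in\sig$, eventually lies in $s+\sig$. Since $\sig$ meets $C_F$, Lemma \ref{l:iota} gives $\mu_N(z_j)\to0$ for $N\in C_F$. By Lemma \ref{l:limit} (2), $q$ has type $\ge F$. It follows that, for every $F$, the group $H_F$ acts on $L_F$, freely and properly, and that both $p_2$ and $h\circ p_1$ have the stated properties.

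The subset $Z_{\ge F}$ of $D_{\BS}$ is an absolute retract. This is clear for $F=D$. For proper $F$, it is the locally finite union of the closed faces $\ol{e(P_{F'})}$ with $F'\ge F$, so it is an absolute neighborhood retract. The nonempty intersections of these faces are contractible, and the nerve is the order complex of $\{F'\;|\;F'\ge F\}$, which is a cone. So it is contractible.

We construct the homotopy on $L_F\times[0,1]$ by descending induction on the rank of $F$. It is already given on the closed subset
$$(L_F\times\{0,1\})\cup\bigcup_{F'>F}(L_{F'}\times[0,1]).$$
The $H_F$-equivariant maps to $Z_{\ge F}$ are the sections of a bundle over $(H_F\bs L_F)\times[0,1]$ with fiber $Z_{\ge F}$. Since the fiber is an absolute retract, the given section extends. We do this for one $F$ in each $\Gamma$-orbit and transport by $\Gamma$. The extensions glue, because locally only finitely many types occur. The last step is $F=D$, where $L_F=L$.
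\end{pf}

\begin{para}
Let $r_1:\Gamma\bs D_{\Sig,[:]}\to X_\Sig$ and $r_2:\Gamma\bs D_{\Sig,[:]}\to X_{\BS}^{\red}$ be the maps of \cite{KNU} 3.3. They are induced by continuous maps from $D^\sharp_{\Sig,[:]}$ to $D_\Sig^\sharp$ and to $D_{\BS}$ which extend the identity of the dense subset $D$. These define a map $D^\sharp_{\Sig,[:]}\to L$. The space $\Gamma\bs D_{\Sig,[:]}$ is the quotient of $D^\sharp_{\Sig,[:]}$ by $\Gamma$ and, over $[\sig,z]$, by $\exp(\sig_\R)$. So the homotopy of Proposition \ref{p:homotopy} descends, and
$$\beta\circ r_1\simeq r_2.$$
The map on cohomology in \cite{KNU} Corollary 3.4 is $(r_1^*)^{-1}r_2^*$. It is therefore $\beta^*$.

Next, $r_1$ is a weak homotopy equivalence (\cite{KNU} Theorem 3.2) onto a triangulable space, so it has a homotopy section $s$. Let $T$ be the closure of $X$ in $X_\Sig\times X_{\BS}^{\red}$. When $T\to X_\Sig$ is a homotopy equivalence, as in \cite{GT}, the map $(r_1s,r_2s)$ is a homotopy inverse of it, and $r_2s\simeq\beta$. Thus $\beta$ belongs to the homotopy class of Goresky and Tai. This completes the proof of Theorem \ref{t:main}.
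\end{para}

\begin{para}
The excentric compactifications $X_\Sig^{\exc}$ and $X_{\BS}^{\exc}$ are the quotients of $D_\Sig^\sharp$ and of $D_{\BS}$, respectively, by $\Gamma$ and by the action of $\exp(U_F)$ on $Z_F$ for all $F$. Theorem \ref{t:all} and Theorem \ref{t:proj} (2) give the following.
\end{para}

\begin{cor}\label{c:exc}
$(1)$ For every $\Sig$, the canonical projection $X_{\BS}\to X_{\BS}^{\red}$ is a composition of continuous surjections
$$X_{\BS}\to X_\Sig\to X_\Sig^{\exc}\to X_{\BS}^{\exc}\to X_{\BS}^{\red},$$
each of which restricts to a homeomorphism of $X$.

$(2)$ If $\Sig$ is projective and ordered, then $X_\Sig^{\exc}\to X_{\BS}^{\exc}$ can be taken to be a homeomorphism which matches the inverse images of each stratum of the Baily--Borel compactification.
\end{cor}

\begin{rem}
The barycentric subdivision of a projective fan is projective and ordered, so the fans in (2) are cofinal. For simplicial $\Sig$, the hypothesis ``ordered'' in Theorem \ref{t:proj} (2) is necessary. If two generators of incomparable types span a cone $\sig$, then $Z_{\ge F(\sig)}$ has codimension two in $D_\Sig^\sharp$ near $[\sig,z]$, whereas in $D_{\BS}$ it has codimension one at every point.
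\end{rem}

\begin{thebibliography}{LMTW}

\bibitem[Ar]{Ar} S.\ Armentrout, {\it Cellular decompositions of $3$-manifolds that yield $3$-manifolds}, Mem.\ Amer.\ Math.\ Soc.\ {\bf 107} (1971).

\bibitem[AMRT]{AMRT} A.\ Ash, D.\ Mumford, M.\ Rapoport and Y.-S.\ Tai, {\it Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ.\ Press, 2010.

\bibitem[BS]{BS} A.\ Borel and J.-P.\ Serre, {\it Corners and arithmetic groups}, Comment.\ Math.\ Helv.\ {\bf 48} (1973), 436--491.

\bibitem[BGL]{BGL} D.\ Burns, V.\ Guillemin and E.\ Lerman, {\it Kaehler cuts}, arXiv:math/0212062.

\bibitem[EK]{EK} R.\ D.\ Edwards and R.\ C.\ Kirby, {\it Deformations of spaces of imbeddings}, Ann.\ of Math.\ {\bf 93} (1971), 63--88.

\bibitem[FC]{FC} G.\ Faltings and C.-L.\ Chai, {\it Degeneration of abelian varieties}, Springer, 1990.

\bibitem[FK]{FK} J.\ Faraut and A.\ Kor\'anyi, {\it Analysis on symmetric cones}, Oxford Univ.\ Press, 1994.

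\bibitem[FKKN]{FKKN} T.\ Fukaya, T.\ Kajiwara, K.\ Kato and C.\ Nakayama, {\it \'Etale cohomology groups of parabolic boundaries of Shimura varieties, I}, arXiv:2611.38787.

\bibitem[Fu]{Fu} W.\ Fulton, {\it Introduction to toric varieties}, Ann.\ of Math.\ Stud.\ {\bf 131}, Princeton Univ.\ Press, 1993.

\bibitem[GN]{GN} D.\ Gale and H.\ Nikaido, {\it The Jacobian matrix and global univalence of mappings}, Math.\ Ann.\ {\bf 159} (1965), 81--93.

\bibitem[GT]{GT} M.\ Goresky and Y.-S.\ Tai, {\it Toroidal and reductive Borel--Serre compactifications of locally symmetric spaces}, Amer.\ J.\ Math.\ {\bf 121} (1999), 1095--1151.

\bibitem[Gu]{Gu} V.\ Guillemin, {\it Kaehler structures on toric varieties}, J.\ Differential Geom.\ {\bf 40} (1994), 285--309.

\bibitem[HZ]{HZ} M.\ Harris and S.\ Zucker, {\it Boundary cohomology of Shimura varieties, II: Hodge theory at the boundary}, Invent.\ Math.\ {\bf 116} (1994), 243--308.

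\bibitem[HS]{HS} C.\ Hummel and V.\ Schroeder, {\it Cusp closing in rank one symmetric spaces}, Invent.\ Math.\ {\bf 123} (1996), 283--307.

\bibitem[J]{J} L.\ Ji, {\it The greatest common quotient of Borel--Serre and the toroidal compactifications of locally symmetric spaces}, Geom.\ Funct.\ Anal.\ {\bf 8} (1998), 978--1015.

\bibitem[KN]{KN} K.\ Kato and C.\ Nakayama, {\it Log Betti cohomology, log \'etale cohomology, and log de Rham cohomology of log schemes over $\C$}, Kodai Math.\ J.\ {\bf 22} (1999), 161--186.

\bibitem[KNU]{KNU} K.\ Kato, C.\ Nakayama and S.\ Usui, {\it Toroidal compactifications and Borel--Serre compactifications}, arXiv:2107.10999.

\bibitem[KNU5]{KNU5} K.\ Kato, C.\ Nakayama and S.\ Usui, {\it Classifying spaces of degenerating mixed Hodge structures, V: Extended period domains and algebraic groups}, arXiv preprint, 2021.

\bibitem[KU]{KU} K.\ Kato and S.\ Usui, {\it Classifying spaces of degenerating polarized Hodge structures}, Ann.\ of Math.\ Stud.\ {\bf 169}, Princeton Univ.\ Press, 2009.

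\bibitem[La]{La} R.\ C.\ Lacher, {\it Cell-like mappings, I}, Pacific J.\ Math.\ {\bf 30} (1969), 717--731.

\bibitem[Le]{Le} E.\ Lerman, {\it Symplectic cuts}, Math.\ Res.\ Lett.\ {\bf 2} (1995), 247--258.

\bibitem[LMTW]{LMTW} E.\ Lerman, E.\ Meinrenken, S.\ Tolman and C.\ Woodward, {\it Non-abelian convexity by symplectic cuts}, Topology {\bf 37} (1998), 245--259.

\bibitem[MT]{MT} J.\ Morgan and G.\ Tian, {\it Ricci flow and the Poincar\'e conjecture}, Clay Math.\ Monogr.\ {\bf 3}, Amer.\ Math.\ Soc., 2007.

\bibitem[M]{M} D.\ Mumford, {\it Hirzebruch's proportionality theorem in the non-compact case}, Invent.\ Math.\ {\bf 42} (1977), 239--272.

\bibitem[P]{P} R.\ Pink, {\it Arithmetical compactification of mixed Shimura varieties}, Bonner Math.\ Schriften {\bf 209}, 1990.

\bibitem[Q]{Q} F.\ Quinn, {\it Ends of maps, III: Dimensions $4$ and $5$}, J.\ Differential Geom.\ {\bf 17} (1982), 503--521.

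\bibitem[Sa]{Sa} L.\ Saper, {\it Tilings and finite energy retractions of locally symmetric spaces}, Comment.\ Math.\ Helv.\ {\bf 72} (1997), 167--202.

\bibitem[Si]{Si} L.\ C.\ Siebenmann, {\it Approximating cellular maps by homeomorphisms}, Topology {\bf 11} (1972), 271--294.

\bibitem[Z]{Z} S.\ Zucker, {\it On the reductive Borel--Serre compactification, II: Excentric quotients and least common modifications}, Amer.\ J.\ Math.\ {\bf 130} (2008), 859--912; arXiv:math/0609422.

\end{thebibliography}
\end{document}
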